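\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cor}{\mathcal Q}
\newcommand{\osum}{\oplus^{\ell_\infty}}

\begin{document}

\title[Complemented $M$-ideals]{Complemented $M$-ideals: the case of real and complex JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable real or complex JB$^*$-triple is complemented in every separable Banach space containing it as an $M$-ideal if and only if its corona has bounded rank. For a C$^*$-algebra $J$ the condition says that $M(J)/J$ is subhomogeneous. We also prove that a real or complex C$^*$-algebra is of type I if and only if all $M$-ideals of its separable C$^*$-subalgebras are complemented. The second characterization rests on an uncomplemented ideal in a separable \emph{exact} C$^*$-algebra, the reduced C$^*$-algebra of an explicit subgroup of $SL_5(\Z)$. In particular, the CAR algebra has a C$^*$-subalgebra with an uncomplemented ideal.
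\end{abstract}

\maketitle

\section{Introduction}

E.M. Alfsen and E.G. Effros \cite{AE} introduced $M$-ideals as a substitute for two-sided ideals in spaces with no product. A closed subspace $J$ of a real or complex Banach space $X$ is an \emph{$M$-ideal} if its polar $J^\circ$ is the range of a projection $P$ on $X^*$ such that $\|f\|=\|Pf\|+\|f-Pf\|$ for all $f\in X^*$. In that case $X^{**}=J^{\circ\circ}\osum N$ for a weak$^*$-closed subspace $N$. An $M$-ideal therefore always splits off in the bidual, and it is natural to ask when it is complemented in $X$ itself. The example $c_0\subseteq\ell_\infty$ shows that the question should be asked for separable $X$. Our general reference is \cite{HWW}.\smallskip

In operator algebras and their Jordan analogues, $M$-ideals have an algebraic description. They are the closed ideals in C$^*$-algebras, by R.R. Smith and J.D. Ward \cite{SW}, and the closed triple ideals in JB$^*$-triples, by T. Barton and R. Timoney \cite{BT}. The real case was settled by D.P. Blecher, M. Neal, A.M. Peralta and S. Su \cite{BNPS}. The aim of this paper is to find equally algebraic answers to the complementation problem.\smallskip

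The classical results are sufficient conditions. By Sobczyk's theorem, $c_0$ is complemented in every separable superspace. By work of T. Ando and of M.-D. Choi and Effros, an $M$-ideal $J$ in a separable space $X$ is complemented if $X/J$ has the bounded approximation property or if $J$ is an $L_1$-predual (see \cite[Theorem II.2.1]{HWW}). For a separable C$^*$-algebra $A$, the quotient map onto $A/J$ has a completely positive section if $A/J$ is nuclear \cite{CE}, or if $J$ is nuclear and $A$ is locally reflexive \cite{EH}. Whether every ideal of a separable C$^*$-algebra is complemented remained open for about fifty years (see \cite{AR,JO}). Very recently, Y. Zhao and Z. Dong \cite[Theorem 2.6]{ZD} constructed a separable C$^*$-algebra in which $K(\ell_2)$ is an uncomplemented ideal.\smallskip

Their example leaves two questions. The first is to decide which ideals behave like $c_0$ and which behave like $K(\ell_2)$. The second is to decide in which algebras uncomplemented ideals can be found. Exact C$^*$-algebras are locally reflexive \cite{Ki}, so by \cite{EH} an algebra in which $K(\ell_2)$ is an uncomplemented ideal is not exact, and cannot be embedded in any nuclear algebra. Thus examples of this kind say nothing about subalgebras of, for instance, the CAR algebra.\smallskip

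We answer both questions. Theorem~\ref{t main} shows that \emph{a separable real or complex JB$^*$-triple $J$ is complemented in every separable Banach space containing it as an $M$-ideal if and only if its corona $M(J)/J$ has bounded rank}. For C$^*$-algebras this means that the corona algebra is subhomogeneous, and for simple C$^*$-algebras it means that $J$ is unital (Corollaries~\ref{c Cstar} and~\ref{c simple}). Theorem~\ref{t typeI} shows that \emph{a real or complex C$^*$-algebra is of type I if and only if every $M$-ideal of each of its separable C$^*$-subalgebras is complemented}. This may be compared with Blackadar's theorem that type I algebras are those whose subalgebras are all nuclear \cite{Bl}. It is deduced from Theorem~\ref{t exact}, which gives an ideal generated by one central element that is uncomplemented in a separable exact C$^*$-algebra. To our knowledge no exact example was known.\smallskip

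The difficulty is that a bounded projection need not be completely bounded, so the usual tensor product obstructions do not apply. We test operators against traces instead, as in the constructions of P. Enflo and A. Szankowski \cite{En,Sz}. The required Cauchy sequences are built from I. Oppenheim's products of averages over root subgroups \cite{Op}, and the scheme of moves in Step 1 of Theorem~\ref{t averaging} is adapted from his work (see also \cite{LS}). That such Cauchy estimates constrain completely bounded maps goes back to V. Lafforgue and M. de la Salle \cite{LdlS}. Central extensions of Kazhdan groups were used as obstructions to completely positive liftings in \cite{Th,ISW}. To reach maps which are merely bounded, we carry out every move inside an \emph{abelian} subgroup, and then we propagate the resulting invariance to the centre of a larger group. In Section~\ref{s main}, local reflexivity transfers the obstruction to an arbitrary JB$^*$-triple whose corona is not of bounded rank.

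\section{Preliminaries}\label{s prelim}

Operators are bounded and linear, ideals and subtriples are closed, and $M_d$ denotes the complex $d\times d$ matrices. We write $\mathcal L(X,Y)$ for the space of operators from $X$ to $Y$, and BAP for the bounded approximation property. A subspace $J$ is complemented in $X$ exactly when the quotient map $X\to X/J$ has a bounded linear right inverse, called a \emph{section}.

For real spaces, $J$ is complemented in $X$ if and only if $J+iJ$ is complemented in $X+iX$: one complexifies a projection, or takes its real part. For complex spaces, a real linear projection $P$ onto $J$ gives the complex linear projection $x\mapsto\frac12(Px-iP(ix))$.

\begin{theorem}[Ando, Choi--Effros; see {\cite[Theorem II.2.1]{HWW}}]\label{t ACE}
If $J$ is an $M$-ideal of $X$ and $X/J$ is separable and has the BAP, then $J$ is complemented in $X$.
\end{theorem}

\subsection{JB$^*$-triples and their multipliers}

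A (complex) \emph{JB$^*$-triple} is a complex Banach space with a continuous Jordan triple product $\{x,y,z\}=L(x,y)z$, conjugate linear in $y$, such that each $L(x,x)$ is hermitian with non-negative spectrum and $\|\{x,x,x\}\|=\|x\|^3$. Every C$^*$-algebra is one, with $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. A \emph{real JB$^*$-triple} is a closed real subtriple of a JB$^*$-triple. Its complexification is a JB$^*$-triple, and complexification commutes with passing to the bidual \cite{IKR}. Elements $x,y$ are \emph{orthogonal}, $x\perp y$, if $L(x,y)=0$. This relation is symmetric. If $e$ is a \emph{tripotent}, that is, $\{e,e,e\}=e$, then $e\perp y$ if and only if $\{e,e,y\}=0$.

We use the following facts, in both the real and the complex case. They are all recalled or proved in \cite[\S\S2 and 5]{BNPS}.
\begin{enumerate}[(T1)]
\item The bidual of a JB$^*$-triple is a JB$^*$-triple whose product extends the original one and is separately weak$^*$-continuous. Hence bitransposes of triple homomorphisms are triple homomorphisms.
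\item The $M$-ideals of a JB$^*$-triple are its triple ideals.
\item Extreme points of the closed unit ball are tripotents. If $e$ is a non-zero tripotent and $\|e\pm y\|\le1$, then $y\perp e$ (see \cite{FMP}).
\end{enumerate}
Triple homomorphisms are contractive, and injective ones are isometric. If $J$ is an ideal of a complex JB$^*$-triple $Y$, then $Y/J$ is a JB$^*$-triple and $Y^{**}=J^{\circ\circ}\osum N$, where $N$ is an ideal orthogonal to $J^{\circ\circ}$ and isomorphic to $(Y/J)^{**}$.\smallskip

The \emph{multiplier triple} and the \emph{corona} of a real or complex JB$^*$-triple $J$ are
$$M(J)=\{x\in J^{**}:\{x,J,J\}\subseteq J\},\qquad \Cor(J)=M(J)/J.$$
In the complex case L.J. Bunce and C.-H. Chu \cite[\S2]{BC} proved that $M(J)$ is a subtriple of $J^{**}$ containing $J$ as an ideal. It is the usual multiplier algebra when $J$ is a C$^*$-algebra. For real $J$ the definition gives $M(J+iJ)=M(J)+iM(J)$, so the same statements hold and $\Cor(J+iJ)$ is the complexification of $\Cor(J)$.

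\subsection{Triples of bounded rank}

By the classification of G. Horn and E. Neher \cite{Ho,HN}, the bidual of a complex JB$^*$-triple $Z$ has the form
\begin{equation}\label{eq HN}
Z^{**}\cong\Big(\bigoplus_j^{\ell_\infty}L^\infty(\mu_j)\overline\otimes C_j\Big)\osum H(R,\beta)\osum pV .
\end{equation}
Here the $\mu_j$ are non-zero finite measures, the $C_j$ are Cartan factors, $R$ and $V$ are continuous von Neumann algebras, $p\in V$ is a projection, and $H(R,\beta)$ is the set of fixed points of a linear involutive $^*$-anti-automorphism $\beta$ of $R$. We say that $Z$ has \emph{bounded rank} if the last two summands vanish and $\sup_j\operatorname{rank}C_j<\infty$. A real JB$^*$-triple has bounded rank if its complexification does.

Cartan factors of rank at most $r$ are uniformly isomorphic to Hilbert spaces. For such a factor $C$, the space $L^\infty(\mu)\overline\otimes C$ is the Bochner space $L^\infty(\mu,C)$, with predual $L^1(\mu,C_*)$.

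\begin{lemma}\label{l rank}
A complex JB$^*$-triple $Z$ has bounded rank if and only if, for some $d$, no subtriple of $Z^{**}$ is isomorphic to $M_d$. In that case every subtriple of $Z$ has the BAP.
\end{lemma}

\begin{proof}
Suppose that $Z$ has bounded rank. The triple $M_d$ has no non-trivial ideals. So if it embeds in $Z^{**}$, it embeds in some $L^\infty(\mu_j,C_j)$, and evaluation at a suitable point embeds it in $C_j$. Hence $d\le\sup_j\operatorname{rank}C_j$.

Suppose now that $Z$ does not have bounded rank, and fix $d\geq2$. A Cartan factor of rank at least $2d$ consists of rectangular, symmetric or antisymmetric operators, and contains $M_d$ as a corner or as an off-diagonal block. If $p\ne0$, then $pV$ contains the continuous von Neumann algebra $pVp$, and hence $M_d$. If $R\neq0$, then $R$ is not commutative, so there is a self-adjoint $k\ne0$ with $\beta(k)=-k$. The support $e$ of $k_+$ is non-zero and orthogonal to $\beta(e)$, which is the support of $k_-$. Thus $x\mapsto x+\beta(x)$ embeds the continuous algebra $eRe$, and hence $M_d$, in $H(R,\beta)$. This proves the equivalence.

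It follows from the equivalence and (T1) that bounded rank passes to subtriples. If $Z$ has bounded rank, then $Z^*$ is isomorphic to an $\ell_1$-sum of spaces $L^1(\mu_j,H_j)$ with $H_j$ Hilbert spaces. So $Z^*$ has the BAP, and therefore so does $Z$.
\end{proof}

A C$^*$-algebra has bounded rank exactly when it is \emph{subhomogeneous}, that is, when the dimensions of its irreducible representations are bounded. Indeed, the bidual of a subhomogeneous algebra is a finite sum of algebras $L^\infty(\mu)\otimes M_n$. In the other case the bidual has summands $B(H)$ with $\dim H$ arbitrarily large or infinite.

\begin{lemma}\label{l inverse}
Let $d\ge6$, and let $\alpha$ be an injective triple homomorphism of $M_d$ into a complex JB$^*$-triple $W$. Then there is a contraction $\gamma:W\to M_d$ with $\gamma\alpha=Id$ which vanishes on every element orthogonal to $\alpha(1)$.
\end{lemma}

\begin{proof}
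Triple homomorphisms into Cartan factors separate the points of $W$ \cite{FR}. Choose one, $\pi$, with $\pi\alpha\neq0$. Then $\pi\alpha$ is injective. Since $d^2>27$, the Cartan factor is not exceptional, and we may regard $\pi$ as a triple homomorphism into some $B(H)$. The element $w=\pi\alpha(1)$ is a partial isometry, and $\pi\alpha(M_d)\subseteq ww^*B(H)w^*w$.

Put $H_0=w^*wH$ and $\gamma_0(y)=w^*\pi(y)w^*w\in B(H_0)$. The contraction $\gamma_0$ vanishes on the elements orthogonal to $\alpha(1)$. The map $\gamma_0\alpha$ is a unital Jordan $^*$-homomorphism, hence the direct sum of a $^*$-representation and a $^*$-anti-representation of $M_d$. Its compression to a suitable $d$-dimensional subspace is therefore the identity or the transposition. Let $\gamma$ be that compression of $\gamma_0$, followed if necessary by the transposition.
\end{proof}

\subsection{Local reflexivity}

For a finite dimensional space $F$ there are isometric identifications \cite{De}
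\begin{equation}\label{eq Dean}
\mathcal L(F,X)^{**}=\mathcal L(F,X^{**}),\qquad \mathcal L(X,F)^{**}=\mathcal L(X^{**},F).
\end{equation}
The second follows from the first because $\mathcal L(X,F)=\mathcal L(F^*,X^*)$. We combine them with the following standard lemma, in which $A^{**}$ denotes the weak$^*$-continuous extension of a continuous affine map $A$.

\begin{lemma}\label{l LR}
Let $A_i:V\to V_i$ $(1\le i\le k)$ be continuous affine maps between Banach spaces, and let $v\in V^{**}$ satisfy $\|A_i^{**}v\|<c_i$ for all $i$. Then some $v_0\in V$ satisfies $\|A_iv_0\|<c_i$ for all $i$.
\end{lemma}

\begin{proof}
Consider the map $A=(A_i/c_i)_i$ into the $\ell_\infty$-sum of the $V_i$. If the convex set $A(V)$ missed the open unit ball, there would be a norm-one functional $f$ with $\operatorname{Re}f\geq1$ on $A(V)$. Then $\operatorname{Re}f(A^{**}v)\ge1$, which contradicts $\|A^{**}v\|<1$.
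\end{proof}

\section{Averages over root subgroups in connection with bounded operators}\label{s core}

Let $G$ be a discrete group. We identify $g\in G$ with the corresponding element of the group algebra $\C G$, and write $\langle\varphi,\eta\rangle=\sum_g\eta(g)\varphi(g)$ for $\varphi:G\to\C$ and $\eta\in\C G$. By a \emph{test function} we mean a function
$$\varphi(g)=\tau\big(u_g^*\,T(u_g)\big),$$
where $u$ is a homomorphism of $G$ into the unitary group of a unital complex C$^*$-algebra $A$, $\tau$ is a tracial state on $A$, and $T:A\to A$ is a linear contraction. Define
$$\tn\eta=\sup\{|\langle\varphi,\eta\rangle|:\varphi\text{ is a test function}\}.$$
Clearly $\tn\eta\le\|\eta\|_1$.

\begin{lemma}\label{l seminorm}
\begin{enumerate}[$(a)$]
\item $\tn{g\eta h}=\tn\eta$ for all $g,h\in G$ and $\eta\in\C G$.
\item If $\eta$ is supported on an abelian subgroup $H$, then $\tn\eta\le\sup_{\chi\in\widehat H}|\langle\chi,\eta\rangle|$.
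\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Since $\tau$ is a trace, $k\mapsto\varphi(gkh)$ is the test function associated with the contraction $a\mapsto u_g^*T(u_gau_h)u_h^*$.

$(b)$ Let $C$ be the supremum in the statement. For $\chi\in\widehat H$ and a finite non-empty set $F\subseteq H$, put
$$b_\chi=\sum_{g}\eta(g)\chi(g)u_g,\qquad c_\chi=\frac1{|F|}\sum_{h,k\in F}\overline{\chi(hk^{-1})}\,u_{hk^{-1}}^*.$$
Then $\|b_\chi\|\le C$, because $u(H)$ generates a commutative C$^*$-algebra. Moreover $c_\chi\ge0$ and $\int_{\widehat H}\tau(c_\chi)\,d\chi=1$. As $\tau$ is a trace, $|\tau(c_\chi T(b_\chi))|\le C\tau(c_\chi)$. By orthogonality of characters,
$$\Big|\sum_g\frac{|F\cap gF|}{|F|}\,\eta(g)\varphi(g)\Big|=\Big|\int_{\widehat H}\tau\big(c_\chi T(b_\chi)\big)\,d\chi\Big|\le C.$$
Now let $F$ run through a F{\o}lner net of $H$.
\end{proof}

Let $\mathcal P$ be the closure of the set of finitely supported probability measures in the Banach space obtained from $(\C G,\tn\cdot)$ by separation and completion. Test functions act as contractive functionals on this space. By Lemma~\ref{l seminorm}$(a)$, convolution extends to an associative product on $\mathcal P$, and
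\begin{equation}\label{eq product}
\tn{\Omega_1\Omega_2-\Omega_1'\Omega_2'}\le\tn{\Omega_1-\Omega_1'}+\tn{\Omega_2-\Omega_2'}\qquad(\Omega_i,\Omega_i'\in\mathcal P).
\end{equation}
For $g\in G$ and an integer $n\geq0$ put $[g]_n=2^{-n}\sum_{0\le j<2^n}g^j$. Then
\begin{equation}\label{eq Folner}
\big\|g^c[g]_n-[g]_n\big\|_1\le2|c|\,2^{-n}\qquad(c\in\Z).
\end{equation}
If $\Omega\in\mathcal P$ and $g\Omega=\Omega$, then $[g]_n\Omega=\Omega$ for every $n$, and similarly on the right.

We call $(x,v,y)\in G^3$ a \emph{Heisenberg triple} if $v$ commutes with $x$ and $y$, and $xy=yxv^{\pm1}$. In that case $(y,v,x)$ is also a Heisenberg triple.

\begin{lemma}\label{l Heis}
Let $(x,v,y)$ be a Heisenberg triple and let $n,m,l\geq0$ be integers.
\begin{enumerate}[$(a)$]
\item $\big\|[x]_n[v]_l[y]_m-[y]_m[v]_l[x]_n\big\|_1\le2^{n+m-l+1}$.
\item If $s\ge1$ is an integer and $n,\,m,\,l,\,n+m-l\ge6s$, then
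$$\tn{[x]_n[v]_l[y]_m-[x]_n[v]_{l+1}[y]_m}\le8\cdot2^{-s/4}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Statement $(a)$ follows from $x^ay^b=y^bx^av^{\pm ab}$ and \eqref{eq Folner}.

$(b)$ Put $L=2^l$, $S=2^{4s}$ and $\zeta=[v]_l-[v]_{l+1}=\frac12(1-v^L)[v]_l$, so that $\|\zeta\|_1\le1$. The hypotheses allow us to choose integers $0\le i\le n-5s$ and $0\le j\le m-5s$ with $i+j=l-6s$. Set
$$X=x^{2^i},\qquad Y=y^{2^j},\qquad \kappa=\frac1S\sum_{0\le t<S}X^tY^t .$$
By \eqref{eq Folner}, $\|[x]_n[y]_m-[x]_n\kappa[y]_m\|_1\le4\cdot2^{-s}$. Since $\zeta$ commutes with $x$ and $y$, it suffices to show that $\tn{\kappa\zeta}\le4\cdot2^{-s/4}$.

We have $X^tY^t=(XY)^tv^{\pm2^{i+j}t(t-1)/2}$, so $\kappa\zeta$ is supported on the abelian group generated by $XY$ and $v$. Let $\chi$ be a character of this group, and write $\chi(XY)=e^{2\pi i\xi}$ and $\chi(v)=e^{2\pi i\theta}$ with $|\theta|\le\frac12$. Then
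$$|\langle\chi,\zeta\rangle|\le\min\Big\{1,\ \pi L|\theta|,\ \frac1{2L|\theta|}\Big\}.$$
If $L|\theta|\notin[2^{-s},2^s]$, this gives $|\langle\chi,\kappa\zeta\rangle|\le\pi2^{-s}$. Otherwise $\lambda=2^{i+j}\theta$ satisfies $2^{-7s}\le|\lambda|\le2^{-5s}$, and
$$\langle\chi,\kappa\rangle=\frac1S\sum_{0\le t<S}\exp\Big(2\pi i\big(\xi t\pm\lambda t(t-1)/2\big)\Big).$$
Expand the squared modulus and group the terms by the difference $h$ of the two indices. Each group is a geometric sum with at most $S$ terms and frequency $\pm\lambda h$, where $|\lambda h|\le\frac12$. For $h\ne0$ its modulus is at most $\min\{S,(2|\lambda h|)^{-1}\}\le(S/2|\lambda h|)^{1/2}$. Hence
$$|\langle\chi,\kappa\rangle|^2\le\frac1S+\frac2{S^2}\sum_{h=1}^{S-1}\Big(\frac S{2|\lambda|h}\Big)^{1/2}\le\frac1S+\frac3{S|\lambda|^{1/2}}\le4\cdot2^{-s/2}.$$
In both cases $|\langle\chi,\kappa\zeta\rangle|\le4\cdot2^{-s/4}$, and Lemma~\ref{l seminorm}$(b)$ completes the proof.
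\end{proof}

From now on $G$ denotes the group
\begin{equation}\label{eq G}
G=\left\{\begin{pmatrix}1&a&c\\0&\gamma&b\\0&0&1\end{pmatrix}:\ \gamma\in SL_3(\Z),\ a^t,b\in\Z^3,\ c\in\Z\right\}\subseteq SL_5(\Z).
\end{equation}
Rows and columns are numbered from $0$ to $4$. For $i\neq j$, let $e_{ij}$ be the identity matrix with an additional $1$ in position $(i,j)$, and abbreviate $[e_{ij}]_n$ to $[ij]_n$. The element $z=e_{04}$ is central in $G$. For distinct $i,j,k$, the triple $(e_{ij},e_{ik},e_{jk})$ is a Heisenberg triple.

The next result is the analytic input for everything that follows.

\begin{theorem}\label{t averaging}
For the group $G$ in \eqref{eq G} there exists $\Omega\in\mathcal P$ with $\Omega z=\Omega$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: \emph{there is a limit $\Omega_0\in\mathcal P$ of measures supported on $SL_3(\Z)$ such that $e_{ij}\Omega_0=\Omega_0=\Omega_0e_{ji}$ for $1\le i<j\le3$.}\smallskip

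Consider the probability measures
\begin{align*}
w(a,b,c)&=[12]_a[13]_b[23]_c[21]_c[31]_b[32]_a,\\
w'(a,b,c)&=[23]_a[13]_b[12]_c[32]_c[31]_b[21]_a.
\end{align*}
In each product, any three consecutive factors come from a Heisenberg triple. Fix $s\geq1$ and put $r=6s$ and $\delta=16\cdot2^{-s/4}$. Two applications of Lemma~\ref{l Heis}, together with \eqref{eq product}, give each of the following estimates:
\begin{align}
\tn{w(a,b,c)-w(a,b,c+1)}&\le\delta&&\text{if }b,c\ge r,\label{eq m1}\\
\tn{w(a,b,c)-w(a,b+1,c)}&\le\delta&&\text{if }a,\,b,\,c,\,a+c-b\ge r,\label{eq m2}\\
\|w(a,b,c)-w'(c,b,a)\|_1&\le2^{a+c-b+2}.\label{eq m3}
\end{align}
For \eqref{eq m1} one changes the third factor and then the fourth, and for \eqref{eq m2} the second and the fifth. Estimate \eqref{eq m1} holds for $w'$ as well.

Let $\mu_s=w(r,3r,r)$. We pass from $\mu_s$ to $\mu_{s+1}$ along the path
\begin{multline*}
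w(r,3r,r)\to w(r,3r,3r+18)\to w(r,3r+18,3r+18)\to w(r,3r+18,r+6)\\
\to w'(r+6,3r+18,r)\to w'(r+6,3r+18,r+6)\to w(r+6,3r+18,r+6).
\end{multline*}
The first, second, third and fifth arrows take $4r+54$ steps of type \eqref{eq m1} or \eqref{eq m2} in all. The fourth and sixth are instances of \eqref{eq m3}. Thus
$$\tn{\mu_s-\mu_{s+1}}\le16(24s+54)2^{-s/4}+2^{-6s},$$
and $(\mu_s)$ converges to some $\Omega_0\in\mathcal P$.

Since $e_{12}$ commutes with $e_{13}$, and $e_{31}$ with $e_{32}$, estimate \eqref{eq Folner} shows that $\Omega_0$ is left invariant under $e_{12},e_{13}$ and right invariant under $e_{31},e_{32}$. By \eqref{eq m3}, $\Omega_0$ is also the limit of $w'(6s,18s,6s)$. This gives left invariance under $e_{23}$ and right invariance under $e_{21}$.\smallskip

\textbf{Step 2}: \emph{there are $\Omega_1,\Omega_2\in\mathcal P$ with $\Omega_1e_{01}=\Omega_1$ and $e_{14}\Omega_2=\Omega_2$.}\smallskip

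Let $\beta_n=[01]_n[02]_n[03]_n$, a product of commuting factors, and let $n\geq6$. We compare $\Omega_0\beta_n\Omega_0$ with $\Omega_0\beta_{n+1}\Omega_0$ by raising the three indices one at a time. To raise the index of $[0k]$, choose $j\in\{1,2,3\}\setminus\{k\}$.

If $j<k$, replace the right-hand factor $\Omega_0$ by the equal element $[jk]_n\Omega_0$, and reorder the commuting factors so that $[0j][0k][jk]$ appear consecutively. If $j>k$, replace the left-hand factor $\Omega_0$ by $\Omega_0[jk]_n$, and reorder so that $[jk][0k][0j]$ appear consecutively. In both cases Lemma~\ref{l Heis}$(b)$ applies with $s=\lfloor n/6\rfloor$. Hence
$$\tn{\Omega_0\beta_n\Omega_0-\Omega_0\beta_{n+1}\Omega_0}\le24\cdot2^{-\lfloor n/6\rfloor/4},$$
and $\Omega_1=\lim_n\Omega_0\beta_n\Omega_0$ exists.

The measures $\beta_n$ are asymptotically invariant under the abelian group generated by $e_{01},e_{02},e_{03}$, and $SL_3(\Z)$ normalizes this group. So, for fixed $s$,
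$$\|\mu_s\beta_n\mu_se_{01}-\mu_s\beta_n\mu_s\|_1\le\sum_\gamma\mu_s(\gamma)\,\|\beta_n\gamma e_{01}\gamma^{-1}-\beta_n\|_1\longrightarrow0\qquad(n\to\infty).$$
By \eqref{eq product}, $\tn{\Omega_1e_{01}-\Omega_1}\le4\tn{\Omega_0-\mu_s}$ for every $s$, and so $\Omega_1e_{01}=\Omega_1$.

The element $\Omega_2=\lim_n\Omega_0[14]_n[24]_n[34]_n\Omega_0$ is obtained in the same way. To raise the index of $[k4]$ one uses the Heisenberg triple $(e_{kj},e_{k4},e_{j4})$, inserting $[kj]_n$ on the right if $k<j$ and on the left if $k>j$. The group generated by $e_{14},e_{24},e_{34}$ is also abelian and normalized by $SL_3(\Z)$, so the same argument gives $e_{14}\Omega_2=\Omega_2$.\smallskip

\textbf{Step 3}: \emph{conclusion.} For $l'\in\{l,l+1\}$ we have
$$\Omega_1[z]_{l'}\Omega_2=\Omega_1[01]_l[z]_{l'}[14]_l\Omega_2,$$
and $(e_{01},z,e_{14})$ is a Heisenberg triple. By Lemma~\ref{l Heis}$(b)$, consecutive terms of the sequence $(\Omega_1[z]_l\Omega_2)_{l\geq6}$ are within $8\cdot2^{-\lfloor l/6\rfloor/4}$ of each other. Let $\Omega$ be its limit. Since $z$ is central, \eqref{eq Folner} gives $\Omega z=\Omega$.
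\end{proof}

\section{Complemented $M$-ideals in real and complex C$^*$-algebras}\label{s Cstar}

Theorem~\ref{t averaging} yields a criterion which covers both of the examples that we need.

\begin{proposition}\label{p criterion}
Let $u$ be a homomorphism of $G$ into the unitary group of a unital complex C$^*$-algebra $A$, and let $J$ be an ideal of $A$ containing $1-u_z$. Suppose that there are tracial states $\tau_n$ on $A$ such that
\begin{enumerate}[$(a)$]
\item $\tau_n(a)\to0$ for every $a\in J$;
\item the numbers $\omega_n=\tau_n(u_z)$ have modulus one and are different from $1$.
\end{enumerate}
Then $J$ is not complemented in $A$.
\end{proposition}

\begin{proof}
Suppose that $P$ is a bounded projection of $A$ onto $J$. Put $S=Id-P$ and $\varphi_n(g)=\tau_n(u_g^*S(u_g))$. Each $\varphi_n$ is $\|S\|$ times a test function.

Since $u_{gz}-u_g\in J$, we have $S(u_{gz})=S(u_g)$. By $(b)$ and the Cauchy--Schwarz inequality, $\tau_n(u_z^*a)=\overline{\omega_n}\tau_n(a)$ for all $a\in A$. Hence $\varphi_n(gz)=\overline{\omega_n}\varphi_n(g)$. If $\Omega$ is given by Theorem~\ref{t averaging}, then
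$$\langle\varphi_n,\Omega\rangle=\langle\varphi_n,\Omega z\rangle=\overline{\omega_n}\langle\varphi_n,\Omega\rangle,$$
and so $\langle\varphi_n,\Omega\rangle=0$.

Choose a finitely supported probability measure $\nu$ with $\|S\|\,\tn{\Omega-\nu}\le\frac12$. Then $|\langle\varphi_n,\nu\rangle|\le\frac12$ for all $n$. On the other hand, $(a)$ gives $\varphi_n(g)=1-\tau_n(u_g^*P(u_g))\to1$ for every $g\in G$. Thus $\langle\varphi_n,\nu\rangle\to1$, a contradiction.
\end{proof}

\begin{theorem}\label{t exact}
Let $G$ be the group in \eqref{eq G} and let $\lambda$ be its left regular representation. Then $C^*_r(G)$ is separable and exact, and the ideal $J_G$ generated by the central element $1-\lambda_z$ is not complemented in $C_r^*(G)$.
\end{theorem}

\begin{proof}
Countable linear groups have exact reduced C$^*$-algebras \cite{GHW}. Let $E$ be the canonical conditional expectation of $C_r^*(G)$ onto $C_r^*(\langle z\rangle)\cong C(\mathbb T)$. For $n\ge2$, let $\tau_n$ be $E$ followed by evaluation at $\omega_n=e^{2\pi i/n}$. Then $\tau_n(\lambda_z)=\omega_n$.

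If $gh\in\langle z\rangle$, then $gh=hg$ because $z$ is central. So each $\tau_n$ is tracial. Finally, $\tau_n((1-\lambda_z)a)=(1-\omega_n)\tau_n(a)\to0$ for every $a$, and these elements are dense in $J_G$. Proposition~\ref{p criterion} applies.
\end{proof}

The second example is a block diagonal counterpart of the theorem of Zhao and Dong \cite{ZD}. We include it because this is the form needed in Section~\ref{s main}. For a sequence of integers $(d_n)$, let $\Pi$ and $\Pi_0$ denote the $\ell_\infty$-sum and the $c_0$-sum of the algebras $M_{d_n}$.

\begin{lemma}\label{l blocks}
There are integers $d_n\ge6$ and a separable C$^*$-algebra $A_0$ with $\Pi_0\subseteq A_0\subseteq\Pi$ such that $\Pi_0$ is not complemented in $A_0$.
\end{lemma}

\begin{proof}
Let $G_n$ be the image of $G$ in $SL_5(\Z/(n+1)\Z)$, where $n\geq1$. The image of $z$ is central and has order $n+1$. Let $\pi_n$ be the subrepresentation of the regular representation of $G_n$ on which $z$ acts as $\omega_n=e^{2\pi i/(n+1)}$. Its dimension is $d_n=|G_n|/(n+1)\geq6$.

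Put $u_g=(\pi_n(g))_n$, and let $A_0$ be generated by $u(G)$ and $\Pi_0$. Then $1-u_z=(1-\omega_n)_n\in\Pi_0$. Apply Proposition~\ref{p criterion}, with $\tau_n$ the normalized trace of the $n$-th coordinate.
\end{proof}

We can now characterize the C$^*$-algebras in which uncomplemented ideals can be found. A real C$^*$-algebra is said to be of type I if its complexification is. We use two structure theorems. By the Glimm--Sakai theorem, a complex C$^*$-algebra which is not of type I has a C$^*$-subalgebra with the CAR algebra as a quotient \cite[\S6.7]{Pe}. By Kirchberg's theorem, every separable exact C$^*$-algebra is a quotient of a C$^*$-subalgebra of the CAR algebra \cite{Ki}.

\begin{theorem}\label{t typeI}
A real or complex C$^*$-algebra $A$ is of type I if and only if, for every separable C$^*$-subalgebra $B$ of $A$, every $M$-ideal of $B$ is complemented in $B$.
\end{theorem}

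\begin{proof}
The $M$-ideals of $B$ are its two-sided ideals, by \cite{SW} in the complex case and by \cite[Corollary 4.2]{BNPS} in the real case.

Suppose that $A$ is of type I and that $J$ is an ideal of a separable subalgebra $B$. After complexifying if necessary, $B/J$ is a separable C$^*$-algebra of type I, hence nuclear. So the quotient map has a section \cite{CE}, and $J$ is complemented.

Suppose next that $A$ is complex and not of type I. By the two theorems just quoted, there are a C$^*$-subalgebra $B$ of $A$ and a surjective $^*$-homomorphism $q:B\to C^*_r(G)$. Replacing $B$ by the subalgebra generated by preimages of a dense sequence, we may assume that $B$ is separable. A section of $B\to B/q^{-1}(J_G)=C_r^*(G)/J_G$, composed with $q$, would be a section of $C_r^*(G)\to C_r^*(G)/J_G$. By Theorem~\ref{t exact}, the ideal $q^{-1}(J_G)$ is not complemented in $B$.

Finally, suppose that $A$ is real and that $\mathcal A=A+iA$ is not of type I. Let $\sigma$ be the conjugate linear $^*$-automorphism of $\mathcal A$ which fixes $A$. The largest type I ideal $\mathcal I$ of $\mathcal A$ is $\sigma$-invariant, and $\mathcal A/\mathcal I$ is not commutative. Hence there is a self-adjoint $k\notin\mathcal I$ with $\sigma(k)=-k$. For otherwise $\sigma$ would coincide with the involution modulo $\mathcal I$, and $\mathcal A/\mathcal I$ would be commutative.

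Since $\sigma(k_+)=k_-$, we have $k_+\notin\mathcal I$. The hereditary subalgebra $D=\overline{k_+\mathcal Ak_+}$ is Morita equivalent to the ideal that it generates, so $D$ is not of type I. Moreover $D\sigma(D)=0=\sigma(D)D$, and therefore $x\mapsto x+\sigma(x)$ embeds $D$ in $A$ as a real C$^*$-subalgebra. By the complex case, some separable subalgebra of $D$ has an ideal which is not the range of any complex linear projection. This ideal is not the range of any real linear projection either.
\end{proof}

\section{Main results: automatic complementation of JB$^*$-triples}\label{s main}

We first show that the multiplier triple controls every Banach space in which $J$ is an $M$-ideal. The ambient space is not assumed to carry any product.

\begin{proposition}\label{p multipliers}
Suppose that a real or complex JB$^*$-triple $J$ is an $M$-ideal in a Banach space $X$ over the same field. Then the inclusion $J\to M(J)$ extends to a linear contraction $\rho:X\to M(J)$.
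\end{proposition}

\begin{proof}
Put $W=J^{**}$ and let $\iota:J\to W$ be the canonical embedding. Write $X^{**}=J^{\circ\circ}\osum N$, and identify $J^{\circ\circ}$ with $J^{**}$. Let $\rho:X\to W$ be the restriction to $X$ of the projection onto the first summand. Then $\rho|_J=\iota$, so $\rho^{**}:X^{**}\to W^{**}$ agrees on $J^{\circ\circ}$ with the weak$^*$-continuous triple homomorphism $\iota^{**}$.

Let $x\in X$ with $\|x\|\le1$, and write $x=x_1+x_2$ with $x_1\in J^{\circ\circ}$ and $x_2\in N$. In $W^{**}$ we have $\rho(x)=\iota^{**}(x_1)+y$, where $y=\rho^{**}(x_2)$. For every extreme point $e$ of the closed unit ball of $J^{**}$,
$$\|\iota^{**}(e)\pm y\|\le\|e\pm x_2\|\le1,$$
and so $y\perp\iota^{**}(e)$ by (T3). By the Krein--Milman theorem and (T1), $y$ is orthogonal to all of $\iota^{**}(J^{**})$. For $a,b\in J$ it follows that
$$\{\rho(x),a,b\}=\iota^{**}\{x_1,a,b\}\in W\cap\iota^{**}(J^{**}).$$
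This intersection is the weak closure of $J$ in $W$, which is $J$. Thus $\rho(x)\in M(J)$.
\end{proof}

The next proposition shows that a corona which is not of bounded rank contains a complemented copy of $\Pi/\Pi_0$, and that the maps involved lift to the multiplier level.

\begin{proposition}\label{p transfer}
Let $J$ be a separable complex JB$^*$-triple whose corona does not have bounded rank, and let $d_n\ge6$ be integers. Then there are operators $\Phi:\Pi\to M(J)$ and $\Psi:M(J)\to\Pi$ such that
$$\Phi(\Pi_0)\subseteq J,\qquad\Psi(J)\subseteq\Pi_0,\qquad\Psi\Phi(x)-x\in\Pi_0\quad(x\in\Pi).$$
\end{proposition}

\begin{proof}
Put $Y=M(J)$ and $W=J^{**}$, so that $J\subseteq Y\subseteq W$. Fix a dense sequence $(a_i)$ in the unit ball of $J$. An operator from $J$ into a matrix algebra will be identified with its weak$^*$-continuous extension to $W$.

We construct operators $\phi_n:M_{d_n}\to J$ and $\psi_n:J\to M_{d_n}$ with the following properties.
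\begin{enumerate}[$(i)$]
\item $\|\psi_n\|<2$, and the operator $\Phi_n(x_1,\dots,x_n)=\sum_{m\le n}\phi_m(x_m)$, defined on the $\ell_\infty$-sum of $M_{d_1},\dots,M_{d_n}$, has norm less than $2$.
\item $\|\psi_n\phi_n-Id\|<2^{-n}$, and $\|\psi_n\phi_m\|,\ \|\psi_m\phi_n\|<2^{-n}$ for $m<n$.
\item $\|\psi_n(a_i)\|<2^{-n}$ and $\|\{\phi_n(\cdot),a_i,a_j\}\|<2^{-n}$ for $i,j\le n$.
\end{enumerate}
Suppose that this has been done for all indices less than $n$, and put $d=d_n$. Write $Y^{**}=J^{\circ\circ}\osum N$, where $N\cong\Cor(J)^{**}$ is orthogonal to $J$. Lemma~\ref{l rank} gives an injective triple homomorphism $\alpha:M_d\to N$. We regard $Y^{**}$ as a subtriple of $W^{**}$. Lemma~\ref{l inverse} then gives a contraction $\gamma:W^{**}\to M_d$ with $\gamma\alpha=Id$ and $\gamma|_J=0$.

For $f\in J^*$, evaluation at $f$ is a norm-preserving extension of $f$ to $Y$. Its $J^\circ$-component in the decomposition $Y^*=J^\circ\oplus^{\ell_1}N_\circ$ is therefore zero, where $N_\circ$ is the prepolar of $N$. So this extension annihilates $N$. Consequently $(\psi_m|_Y)^{**}\alpha=0$ for $m<n$.

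It follows that $(i)$--$(iii)$ hold with $(\alpha,\gamma)$ in place of $(\phi_n,\psi_n)$, when the conditions are read in the biduals. Indeed, the operator in $(i)$ has norm at most $\max\{\|\Phi_{n-1}\|,1\}$ because $Y^{**}=J^{\circ\circ}\osum N$, and all the quantities in $(ii)$ and $(iii)$ are zero.

When one member of the pair is kept fixed, the conditions are finitely many strict norm inequalities for continuous affine functions of the other member. Their weak$^*$-continuous extensions are given by the same formulas; for the triple product in $(iii)$ this is (T1). By \eqref{eq Dean} and Lemma~\ref{l LR}, we can therefore make the following four replacements in turn, keeping $(i)$--$(iii)$ valid each time:
\begin{align*}
\gamma&\in\mathcal L(W,M_d)^{**}&&\text{by}\quad\psi'\in\mathcal L(W,M_d),\\
\alpha&\in\mathcal L(M_d,Y)^{**}&&\text{by}\quad\phi'\in\mathcal L(M_d,Y),\\
\psi'&\in\mathcal L(J,M_d)^{**}&&\text{by}\quad\psi_n\in\mathcal L(J,M_d),\\
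\phi'&\in\mathcal L(M_d,W)=\mathcal L(M_d,J)^{**}&&\text{by}\quad\phi_n\in\mathcal L(M_d,J).
\end{align*}
This completes the induction.

Let $x=(x_n)\in\Pi$. By $(i)$, the series $\sum_n\phi_n(x_n)$ is weakly unconditionally Cauchy. It converges weak$^*$ to an element $\Phi(x)\in W$ with $\|\Phi(x)\|\le2\|x\|$. By (T1) and $(iii)$,
$$\{\Phi(x),a_i,a_j\}=\sum_n\{\phi_n(x_n),a_i,a_j\},$$
where the series converges in norm. So this element lies in $J$ for all $i,j$, and hence $\Phi(x)\in M(J)$. Finitely supported sequences are mapped into $J$, and therefore $\Phi(\Pi_0)\subseteq J$.

Put $\Psi(y)=(\psi_n(y))_n$ for $y\in M(J)$. By $(i)$ and $(iii)$, $\Psi$ is bounded and $\Psi(J)\subseteq\Pi_0$. Finally, $\psi_n$ is weak$^*$-continuous, so $(ii)$ gives
$$\|\psi_n\Phi(x)-x_n\|\le\Big(n2^{-n}+\sum_{m>n}2^{-m}\Big)\|x\|\longrightarrow0.\qedhere$$
\end{proof}

We come to the main theorem.

\begin{theorem}\label{t main}
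For a separable real or complex JB$^*$-triple $J$, the following statements are equivalent, all spaces being taken over the scalar field of $J$.
\begin{enumerate}[$(a)$]
\item $J$ is complemented in every separable Banach space containing it as an $M$-ideal.
\item $J$ is complemented in every separable JB$^*$-triple containing it as a triple ideal.
\item The corona $M(J)/J$ has bounded rank.
\end{enumerate}
If they fail, there is a separable subspace $X_0$ with $J\subseteq X_0\subseteq M(J)$ such that $J$ is uncomplemented in every subspace of $M(J)$ which contains $X_0$.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ follows from (T2).\smallskip

$(c)\Rightarrow(a)$. Let $J$ be an $M$-ideal in a separable Banach space $X$, and let $\rho:X\to M(J)$ be given by Proposition~\ref{p multipliers}. The subtriple $E$ of $M(J)$ generated by $\rho(X)$ is separable and contains $J$ as an ideal. In the complex case $E/J$ is a subtriple of $\Cor(J)$, so it has the BAP by Lemma~\ref{l rank}. By Theorem~\ref{t ACE} there is a projection $P$ of $E$ onto $J$. In the real case we obtain $P$ by applying this argument to $J+iJ\subseteq E+iE$ and taking the real part. In both cases $P\rho$ is a projection of $X$ onto $J$.\smallskip

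$(b)\Rightarrow(c)$. Assume that $(c)$ fails. It suffices to find $X_0$ as in the last statement, because the subtriple generated by $X_0$ then violates $(b)$.

Suppose first that $J$ is complex. Take $(d_n)$ and $A_0$ from Lemma~\ref{l blocks}, and $\Phi,\Psi$ from Proposition~\ref{p transfer}. Let $X_0$ be the closure of $J+\Phi(A_0)$. Suppose that $X_0\subseteq X\subseteq M(J)$ and that $P$ is a projection of $X$ onto $J$. Define
$$P_0(x)=x-\Psi(Id-P)\Phi(x)=\big(x-\Psi\Phi(x)\big)+\Psi P\Phi(x)\qquad(x\in A_0).$$
The second expression shows that $P_0(A_0)\subseteq\Pi_0$. Since $\Phi(\Pi_0)\subseteq J$, the first shows that $P_0$ is the identity on $\Pi_0$. Thus $P_0$ is a bounded projection of $A_0$ onto $\Pi_0$, which contradicts Lemma~\ref{l blocks}.

If $J$ is real, apply the complex case to $J+iJ$. Let $X_0\subseteq M(J)$ be the closed span of the real and imaginary parts of the elements of the resulting subspace. A projection onto $J$ from a subspace containing $X_0$ would complexify to a projection of the kind just excluded.
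\end{proof}

For C$^*$-algebras the theorem takes the following form. A real C$^*$-algebra is called subhomogeneous if its complexification is.

\begin{corollary}\label{c Cstar}
A separable real or complex C$^*$-algebra $J$ is complemented in every separable C$^*$-algebra containing it as an ideal if and only if $M(J)/J$ is subhomogeneous. In that case $J$ is complemented in every separable Banach space containing it as an $M$-ideal.
\end{corollary}

\begin{proof}
For C$^*$-algebras, bounded rank means subhomogeneity. So Theorem~\ref{t main} gives the sufficiency and the last statement. If $M(J)/J$ is not subhomogeneous, then $J$ is uncomplemented in the separable C$^*$-subalgebra of $M(J)$ generated by $X_0$.
\end{proof}

The case $J=K(\ell_2)$ is the theorem of Zhao and Dong. The same conclusion holds for every non-unital simple algebra.

\begin{corollary}\label{c simple}
A separable simple complex C$^*$-algebra $J$ is complemented in every separable C$^*$-algebra containing it as an ideal if and only if it is unital.
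\end{corollary}

\begin{proof}
A unital algebra has zero corona, and the Calkin algebra is not subhomogeneous. So we may assume that $J$ is neither unital nor isomorphic to $K(\ell_2)$. Let $h\in J$ be strictly positive. Then $0$ is an accumulation point of the spectrum of $h$. Choose non-zero positive elements $h_n=f_n(h)$, where the functions $f_n$ have pairwise disjoint compact supports and $\operatorname{supp}f_n\subseteq(0,2^{-n})$.

Each algebra $\overline{h_nJh_n}$ is simple and infinite dimensional. Fix $d$. By Glimm's lemma \cite[Proposition 4.10]{KR} there is a non-zero $^*$-homomorphism $\theta_n:C_0((0,1],M_d)\to\overline{h_nJh_n}$. After reparametrizing the interval, we may assume that $\|\theta_n(t\otimes1)\|=1$.

Since $\|h\theta_n(x)\|,\|\theta_n(x)h\|\le2^{-n}\|x\|$, the series $\theta=\sum_n\theta_n$ converges strictly and defines a $^*$-homomorphism into $M(J)$. We have $\theta(t\otimes1)\notin J$. Indeed, if $p_n\in J^{**}$ is the support of $h_n$, then $\|p_nap_n\|\to0$ for $a\in J$, whereas $\|p_n\theta(t\otimes1)p_n\|=1$. So $M(J)/J$ contains a non-zero quotient of $C_0((0,1],M_d)$, and has an irreducible representation of dimension at least $d$. As $d$ is arbitrary, Corollary~\ref{c Cstar} applies.
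\end{proof}

\begin{remark}
Theorem~\ref{t main} covers all separable real and complex JB$^*$-triples, whereas Theorem~\ref{t typeI} has been proved here only for real and complex C$^*$-algebras. Extending it by the same method would require a Glimm--Sakai theorem for triples, which we have not pursued.
\end{remark}

\end{document}
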